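# Forking in ordered Abelian groups and Henselian valued fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a geometric description of forking in every ordered Abelian group, over arbitrary real parameters. This removes the regularity hypothesis from a theorem of Hossain. In all these groups, forking is detected on singletons, and every set, imaginaries allowed, is an extension base. We then describe the non-forking global types of Henselian valued fields of residue characteristic zero, and of algebraically closed valued fields, without the separatedness hypothesis of earlier work.

## Introduction

### Background and earlier work

To understand forking in a valued field, one has to understand it in the value group and in the residue field, and one has to control immediate extensions. This programme is set out in Hossain's thesis [Hos24]. We address the value group and the immediate extensions.

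For ordered Abelian groups, Haskell, Hrushovski and Macpherson [HHM08, Theorem 13.7] treated divisible groups over Archimedean-complete bases. Simon [Sim11, Proposition 2.5] treated global types in one variable in the dp-minimal case. The closest result to ours is [Hos24, Theorem 4.4.1], which computes forking in the regular groups, those with no proper non-trivial definable convex subgroup. Sections 4.5.4 and 4.5.5 of that work show that its criterion is neither necessary nor sufficient in general. Extension bases were known in groups of bounded regular rank, through Vicaría's density of definable types [Vic23]; see also [RV26].

For valued fields, the transfer principles of [HHM08], [Vic21], [EHS23] and [Hos24, Chapter 7] all require the extension to be separated over the base. This rules out immediate extensions.

### Statement of the results

Let $G$ be a non-trivial ordered Abelian group, sufficiently saturated and strongly homogeneous, and let $V=\mathbb Q\otimes G$. We identify the convex subgroups of $G$ with those of $V$, and a set of real parameters with its $\mathbb Q$-span. We write $y\ll x$ if $n|y|<|x|$ for all $n$. For a prime $p$, let $R_p=\mathbb Z_{(p)}G\leq V$.

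**Definition 1.** For $x\in V$, let $o(x)=\{y: y\ll x\}$, and let $s_p(x)$ be the union of the convex subgroups $H$ such that $x\notin H+R_p$. These sets are empty if $x=0$, respectively if $x\in R_p$. The non-empty ones are convex subgroups, called the *levels of $x$*.

For a subspace $D\leq V$, let $\Lambda(D)$ be the chain consisting of the $D$-definable convex subgroups and the groups $o(d)$, $0\neq d\in D$. A *level* is an element of $\Lambda(V)$. To a level $H$ we attach the groups
$$\widehat H=\{x: o(x)\subseteq H\},\qquad H_{p,0}=\{x: s_p(x)\subseteq H\},$$
$$H_{p,j}=R_p+p^jH_{p,0}\quad(j<\omega),\qquad H_{p,\omega}=H_p=H+R_p.$$
The groups $H_{p,j}$, $j\leq\omega$, are called *$p$-basic*. They form a chain. Let $\operatorname{soc}K=K\cap\frac1pR_p$. Two $p$-basic groups $K\subseteq K'$ are *close* if $[\operatorname{soc}K':\operatorname{soc}K]$ is finite, and $\widetilde K$ is the union of the $p$-basic groups close to $K$. Finally, $\mathcal K(D)$ is the set of all groups $\widehat H$ and $\widetilde{H_{p,j}}$ with $H\in\Lambda(D)$.

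We write $\downarrow^f$ and $\downarrow^d$ for non-forking and non-dividing independence.

**Theorem 2.** *Let $C\geq A\leq B$ be small subspaces of $V$. The following are equivalent:*

- *(a) $C\downarrow^f_AB$.*
- *(b) $c\downarrow^d_AB$ for every singleton $c\in C$.*
- *(c) $\operatorname{tp}(C/B)$ has a global $\operatorname{acl}^{eq}(A)$-invariant extension.*
- *(d) The two conditions below hold.*
  - ***(L)** Every closed interval with bounds in $\Lambda(B)$ which contains a level of an element of $C$ meets $\Lambda(A)$.*
  - ***(S)** $C\cap(B+Q)\subseteq A+Q$ for every $Q\in\mathcal K(B)$.*

*There is a global $A$-invariant extension if and only if, in addition, for every $c\in C$ and every $A$-definable basic group $K$, the coset $c+K$ is $A$-definable whenever its orbit over $A$ is finite.*

**Theorem 3.** *Every small subset of $G^{eq}$ is an extension base. Hence forking equals dividing in $G^{eq}$.*

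In particular, the hypothesis that all subsets of the value group are extension bases can be deleted from [Hos24, Theorems 6.4.8–6.4.10].

Now let $\mathbb K$ be a monster model of a non-trivially valued field, either Henselian of residue characteristic zero or algebraically closed. We write the valuation $|\cdot|$ multiplicatively. The residue field, value group and leading term structure are $k$, $\Gamma$ and $\mathrm{RV}$.

Let $A$ be a small subfield such that the elements of $\mathbb K$, $k$, $\Gamma$ lying in $\operatorname{acl}^{eq}(A)$ belong to $A$, $k(A)$, $\Gamma(A)$. Models qualify, and so do algebraically closed subfields when $\mathbb K$ is algebraically closed. Let $M\supseteq A$ be a small model which is $(2^{|A|})^+$-saturated and strongly $(2^{|A|})^+$-homogeneous. Let $N\subseteq M$ be a maximal immediate extension of $A$.

**Theorem 4.** *For any small field $C\supseteq A$, we have $C\downarrow^f_AM$ if and only if:*

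- ***(R)** $\operatorname{rv}(NC)\downarrow^f_{\operatorname{rv}(A)}\operatorname{rv}(M)$ in the structure $\mathrm{RV}$.*
- ***(I)** For all $b\in N^n$ and $m\in M^n$, if the inequality $|b\cdot x|<|m\cdot x|$ has a solution in $C^n$, then it has one in $A^n$.*

Theorem 4 determines forking over all sets, by extension. However, over a non-saturated set we only obtain a reduction to $\mathrm{RV}$ (Corollary 5.6), which is less explicit than Theorem 2.

## General notations

Parameter sets are small, and so are models other than $G$ and $\mathbb K$. A subset of $V$ is (type-)definable over $D$ if its trace on each $\frac1nG$ is. We write $x\asymp y$ for $o(x)=o(y)$. An element is *divisible* if it lies in $\bigcap_n nG$, a $\mathbb Q$-vector space contained in every $R_p$. If $G/H$ is discrete, $1_H\in G$ denotes a lift of its least positive element.

## 1. Preliminaries

### 1.1 Levels and basic groups

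*Remark 1.1.* We use the following freely.

1. The maps $o$ and $s_p$ satisfy the ultrametric inequality. We have $s_p(px)\subseteq s_p(x)$ and $H_p=\{x:s_p(x)\subsetneq H\}$.
2. For $x\in G\setminus p^rG$, the group $s_p(x/p^r)$ is the group $\mathfrak s_{p^r}(x)$ of [CH11]. It is uniformly definable, and every non-empty value of $s_p$ is taken on $\frac1pG$ ([CH11, Lemmas 2.1 and 2.2]; see also the exposition in [Oku26]). Let $S_p$ be the set of these values.
3. The $p$-basic groups are $\mathbb Z_{(p)}$-modules, and $H\subsetneq L$ implies $H_{p,0}\subseteq L_p$. If $K$ is $p$-basic, then so is $pK+R_p$, with the same level.
4. Each $H_{p,j}$ is definable from a definable initial segment of $S_p$. This uses $R_p=G+p^jR_p$, and the fact that $\alpha\subseteq o(y)$ means $y\notin\alpha$.
5. If $G/H$ is discrete, then $H=s_p(1_H/p)$ and $H_{p,0}=H_p+\mathbb Q1_H$. Thus $H_{p,0}/H_p\simeq\mathbb Z(p^\infty)$.
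6. Strict inclusion of levels is type-definable in their parameters. Indeed, $o(y)\subsetneq L$ means $y\in L$, and for definable $H$, the relation $H\subsetneq L$ means $\exists z\,(z\in L\wedge z\notin H)$. In particular, the complement of $\widehat H$ is type-definable.

**Lemma 1.2.** *For $y\neq0$, the following are equivalent: $G/o(y)$ is discrete; $o(y)$ is definable; no divisible $x$ satisfies $x\asymp y$.*

*Proof.* Let $H=o(y)$. If $G/H$ is discrete, then $H\in S_p$. The elements $x\asymp y$ of $G$ are non-zero integer multiples of $1_H$ modulo $H$, so they are not divisible.

Otherwise, the image of $G\cap\widehat H$ in $G/H$ is a dense Archimedean group. Saturation then gives a divisible element between $|y|$ and $2|y|$. It also shows that $H$, the intersection of the strictly decreasing intervals $]-|y|/n,|y|/n[$, is not definable. ∎

**Lemma 1.3.** *Let $K$ be $p$-basic, $x\in\widetilde K\setminus K$ and $H=s_p(x)$. Then $x$ lies in a group $H_{p,j}$ close to $K$. Moreover, $H$ and $K$ have the same stabilizer in $\operatorname{Aut}(G)$.*

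*Proof.* A $p$-basic group attached to a level other than $H$ is contained in $H_p$ or contains $H_{p,0}$. So if $K'\ni x$ is close to $K$, then $K'\cap H_{p,0}$ is of the form $H_{p,j}$, and it is close to $K$.

Let $F=s_p(V\setminus K)$, a final segment of $S_p$ containing $H$. If $\alpha'\subsetneq\alpha\subsetneq H$ are in $F$, then $K\subseteq\alpha_p\subseteq\alpha_{p,0}\subseteq K'$, and $\operatorname{soc}\alpha_p\neq\operatorname{soc}\alpha_{p,0}$. Hence only finitely many elements of $F$ lie below $H$. Let $L=\min F$. Then $L_p\subseteq K\subsetneq L_{p,0}$, so $K=L_{p,i}$ for some $i\leq\omega$. Also, $H$ is an iterated successor of $L$ in $S_p$. Thus $K$, $L$ and $H$ have the same stabilizer. ∎

### 1.2 Quantifier elimination

Let $t_p(x)$ be the union of $\{0\}$ and the $\alpha\in S_p$ such that $x\notin\alpha$. Let $\mathcal S$ be the *spine* of $G$, that is, the auxiliary sorts of [CH11]. Its elements code definable convex subgroups, among them the non-empty values of $s_p$ and $t_p$. Its language consists of inclusion and unary predicates.

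**Definition 1.4.** The *$\infty$-colour* of $x\in V$ records its sign and, if $G/H$ is discrete for $H=o(x)$, the rational $q$ such that $x\in q1_H+H$.

The *$p$-colour* of $x$ records whether $x\in R_p$. If not, and $H=s_p(x)$, it also records the $j$ such that $x\in H_{p,j}$ and, if $G/H$ is discrete, the rationals $q$ such that $x\in q1_H+H_p$.

The $\infty$-colour and $t_p(x)$ are unchanged when we add an element of $o(x)$ to $x$. The $p$-colour and $s_p(x)$ are unchanged when we add an element of $R_p$ or of $s_p(x)$.

**Fact 1.5** (Cluckers–Halupczok). *Let $E\leq V$, let $f:E\to V$ be a linear map preserving all colours, and let $g\in\operatorname{Aut}(\mathcal S)$. Suppose that $t_p(fx)=g(t_p(x))$ for all $x\in E$, and that $s_p(fx)=g(s_p(x))$ for all $x\in E\setminus R_p$. Then $f\cup g$ is elementary.*

This is a restatement of [CH11, Theorem 1.13]. That theorem eliminates quantifiers over $G$ in the language consisting of $\mathcal S$, the maps $\mathfrak s_{p^r}$ and $t_p$, the ordered group language, and the four kinds of predicates below. We check that $f$ preserves each of them.

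- $x\in mG$. This means that $x/m\in R_p$ for all $p$.
- $x\in k1_H+H$ for some $H$ with $G/H$ discrete, where $k\neq0$. This is read on the $\infty$-colour.
- $x\in k1_H+(H\cap G)+mG$ for some such $H$, where $0<k<m$. This means that $x/p^r\in(k/p^r)1_H+H_p$ for each $p^r\,\|\,m$. If $p^r\nmid k$, which happens for some $p$, this forces $H=s_p(x/p^r)$ and is read on the $p$-colour of $x/p^r$. If $p^r\mid k$, it says that $s_p(x/p^r)\subsetneq H$.
- $D^{[p^s]}_{p^r}(x)$, where $s\geq r$. In our notation, this says that $x/p^r\in H_{p,s-r}\setminus H_p$ for some $H$, which must be $s_p(x/p^r)$.

### 1.3 Outline of the proof of Theorem 2

Section 2 constructs automorphisms which move levels and cosets. They show that a failure of (d) gives a dividing formula in one variable. They also let us replace $B$ by a model while keeping (d). Over a model, we check invariance directly with Fact 1.5. The idea of following convex subgroups towards one end of their cut comes from the divisible case, as treated in [Men22] and [Hos24, Chapter 3].

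## 2. How to build conjugates

### 2.1 Infinitesimal perturbations

**Definition 2.1.** Let $D\leq E$. A *perturbation of $E$ over $D$* is a linear map $\varepsilon$ on $E$ with divisible values, which vanishes on $D$ and satisfies $\varepsilon(x)\ll x$ for all $x\neq0$.

Perturbations form a $\mathbb Q$-vector space. The elements $x$ and $x+\varepsilon(x)$ have the same levels, and $\mathrm{id}+\varepsilon$ is elementary by Fact 1.5.

**Lemma 2.2.** *Let $H$ be a level and $x\in E\setminus(D+\widehat H)$. There are $\beta\neq0$ with $H\subseteq o(\beta)$, and a perturbation $\varepsilon$ of $E+\mathbb Q\beta$ over $D$ with $\varepsilon(x)\gg\beta$.*

*Proof.* We have $H\subsetneq o(x+d)$ for all $d\in D$. If $H$ is of the form $o(\beta)$, take this $\beta\in G$. Otherwise $H$ is definable, and saturation gives $\beta\in G\setminus H$ in every $o(x+d)$. By compactness, using the elements $n!\beta$, there is a divisible $e$ with $\beta\ll e\ll x+d$ for all $d$. Set $\varepsilon(qx+d)=qe$.

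We extend $\varepsilon$ one dimension at a time, as in Ingleton's ultrametric Hahn–Banach theorem. To pass from $F$ to $F+\mathbb Qy$, we need a divisible $e'$ with $e'+\varepsilon(z)\ll y+z$ for all $z\in F$. Given finitely many $z$, choose $z_0$ among them with $|y+z_0|$ least. Then $e'=-\varepsilon(z_0)$ works, because $|z-z_0|\leq2|y+z|$. We conclude by saturation. ∎

### 2.2 Moving levels

A *$D$-gap* is a maximal convex set of levels disjoint from $\Lambda(D)$. Each $D$-gap is stable under $\operatorname{Aut}(G/D)$.

**Lemma 2.3.** *If $L\subseteq L'$ lie in the same $D$-gap, then $\sigma L\supsetneq L'$ for some $\sigma\in\operatorname{Aut}(G/D)$.*

*Proof.* Suppose first that $L$ is definable and that all its conjugates are contained in $L'$. By compactness, $L$ belongs to a $D$-definable family of convex subgroups of $L'$. The union of this family lies in $\Lambda(D)\cap[L,L']$, a contradiction.

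Suppose next that $L=o(x)$ is not definable and that $L'$ is. If the lemma fails, every conjugate of $L'$ strictly contains $L$, hence contains $x$. The same argument applies, with an intersection instead of a union.

By composing automorphisms, the lemma follows whenever $[L,L']$ contains a definable level.

In the remaining case, $L=o(x)$ and $L'=o(y)$, with $x,y$ positive and divisible by Lemma 1.2. No element of $S_p$ lies in $[L,L']$, so $t_p(x)=t_p(y)$ for all $p$. By compactness, using the multiples of $y$, there is a positive divisible $x'\gg y$ such that $t_p(x')=t_p(y)$ for all $p$, and $x'\ll d$ whenever $y\ll d\in D$. Each $d\in D$ now satisfies $d\ll x$ or $d\gg x'$. Hence $qx+d\mapsto qx'+d$ preserves colours and the maps $s_p$, $t_p$. It is elementary by Fact 1.5. ∎

The next lemma is an analogue of the classical patching of automorphisms of a coloured chain.

**Lemma 2.4.** *Let $L\in\Lambda(D)$ and $\sigma,\tau\in\operatorname{Aut}(G/D)$. Some $\rho\in\operatorname{Aut}(G/D)$ agrees with $\sigma$ on $L$ and with $\tau$ on $G/L$.*

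*Proof.* View $L$ as a subgroup of $G$. By saturation, every system $x_n=(n+1)x_{n+1}+a_n$ with $a_n\in L$ has a solution in $L$. So $\operatorname{Ext}(\mathbb Q,L)=0$, and every extension of a torsion-free group by $L$ splits [Fuc70, §54]. Thus $G\simeq(G/L)\times L$, ordered lexicographically. Let $\pi$ act as $\sigma^{-1}\tau$ on the first factor and trivially on the second. Then $\pi$ fixes $D$, and $\rho=\sigma\pi$ works. ∎

**Proposition 2.5.** *Let $E\geq D\leq M$, and label each $D$-gap "up" or "down". There is $E^*\equiv_DE$ with the following property. If a level of an element of $E^*$ lies in a gap $I$, then it is strictly above, respectively strictly below, all of $I\cap\Lambda(M)$.*

*Proof.* The requirements are type-definable, so it suffices to meet finitely many. They involve finitely many gaps. In each gap, an automorphism given by Lemma 2.3, or its inverse, does the job. Distinct gaps are separated by levels from $\Lambda(D)$, so Lemma 2.4 patches these automorphisms together. ∎

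### 2.3 Moving cosets

**Lemma 2.6.** *Let $K$ be $p$-basic and $x\notin D+\widetilde K$. The realizations of $\operatorname{tp}(x/D\mathcal S)$ meet infinitely many cosets of $K$.*

*Proof.* Let $P$ be the type-definable group of all $e\in\frac1pG$ such that:

1. $e\ll x+d$ for all $d\in D$.
2. $e\in l^nR_l$ for all $n$ and all primes $l\neq p$.
3. If $y=p^{-i}(x+d)$ with $i\geq0$ and $d\in D$, and if $y\in s_p(y)_{p,j}$, then $p^{-i}e\in s_p(y)_{p,j}$.

*Claim: $P$ meets infinitely many cosets of $K$.* By compactness, we keep only finitely many conditions, involving a finite non-empty set of elements $d$. Let $H$ be the least of the corresponding groups $s_p(x+d)$. Every $y$ involved satisfies $s_p(y)\supseteq H$. Let $J$ be the largest of $0$ and the numbers $i+j$ coming from the conditions 3 with $s_p(y)=H$. Then $x\in D+H_{p,J}$, so $\operatorname{soc}K$ has infinite index in $\operatorname{soc}H_{p,J}$.

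If $G/H$ is discrete, let $W=H$. Then $W+R_p$ is close to $H_{p,J}$.

Otherwise, let $L$ be the least of the groups $o(x+d)$ and $s_p(y)\neq H$ involved. By Lemma 1.2 we have $L\supsetneq H$, so $H_{p,0}\subseteq L+R_p$. Let $W=p^J(L\cap H_{p,0})$. Then $W+R_p=H_{p,J}$.

In both cases, the elements of $W$ satisfy the chosen conditions 1 and 3, and $W\cap\frac1pR_p$ meets infinitely many cosets of $K$. Multiplying an element of $W\cap\frac1pR_p$ by a suitable integer congruent to $1$ modulo $p$ puts it in $\frac1pG$ and meets the chosen conditions 2. This does not change its class modulo $R_p$, which proves the claim.

Now take a $Dx$-indiscernible sequence $(e_n)$ in $P$ whose terms are pairwise distinct modulo $K$. Let $e=e_n-e_0$ with $n>0$. By Fact 1.5, it suffices to show that $qx+d\mapsto q(x+e)+d$ preserves colours and all the maps $s_l$, $t_l$.

Condition 1 deals with the $\infty$-colour and the maps $t_l$. Condition 2 deals with the primes $l\neq p$. At $p$, there is nothing to check if $q\in p\mathbb Z_{(p)}$, since then $qe\in R_p$.

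Up to a unit of $\mathbb Z_{(p)}$, we must therefore compare $y=p^{-i}(x+d)$ with $y'=y+p^{-i}e$. Let $H=s_p(y)$ and $j\leq\omega$. If $y\in H_{p,j}$, then $y'\in H_{p,j}$ by condition 3. Conversely, suppose $y'\in H_{p,j}$. The $Dx$-definable coset $\{z:y+p^{-i}z\in H_{p,j}\}$ then contains $e_1-e_0$, $e_2-e_1$ and $e_2-e_0$. So it contains $0$, and $y\in H_{p,j}$.

Finally, if $G/H$ is discrete, the elements $p^{-i}e_n$ lie in a finite subgroup of $H_{p,0}/H_p$. By indiscernibility, $y'-y\in H_p$. ∎

## 3. Computation of forking

Write $C\downarrow^g_AB$ when (L) and (S) hold. Note that under (L), a level of an element of $C$ which belongs to $\Lambda(B)$ belongs to $\Lambda(A)$.

### 3.1 Dividing formulas

**Proposition 3.1.** *If $c\downarrow^d_AB$ for all $c\in C$, then $C\downarrow^g_AB$.*

*Proof.* Suppose (L) fails. Then $L\subseteq v(c)\subseteq L'$, where $c\in C$, the map $v$ is $o$ or some $s_p$, and $L,L'\in\Lambda(B)$ lie in the same $A$-gap. The set $X=\{x:L\subseteq v(x)\subseteq L'\}$ is a union of $B$-definable sets, by Remark 1.1. For $\sigma$ as in Lemma 2.3, the sets $\sigma^nX$ are pairwise disjoint. So $\operatorname{tp}(c/B)$ divides over $A$.

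Suppose (S) fails, so that $c\in b+Q$ with $b\in B\setminus(A+Q)$.

If $Q=\widehat H$, then $b+Q$ is a union of $B$-definable sets. Apply Lemma 2.2 to $b$ over $A$. The maps $\mathrm{id}+n\varepsilon$ send $b+\widehat{o(\beta)}\supseteq b+Q$ to pairwise disjoint sets.

If $Q=\widetilde K$, we may assume by Lemma 1.3 that $c\in b+K$, with $K$ still $B$-definable. By Lemma 2.6, infinitely many cosets of $K$ are $A$-conjugates of $b+K$.

In both cases $\operatorname{tp}(c/B)$ divides over $A$. ∎

### 3.2 Passing to a model

**Proposition 3.2.** *Suppose $C\downarrow^g_AB$, and let $M\supseteq B$ be a model. Then $C^*\downarrow^g_AM$ for some $C^*\equiv_BC$.*

*Proof.* We replace $E=B+C$ by a $B$-conjugate three times.

*Step 1: levels.* Label a $B$-gap "up" if it is a final segment of its $A$-gap, and "down" otherwise. Apply Proposition 2.5. The next two steps do not change the levels of the elements of $E$.

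*Step 2: basic groups.* For each $x\in E$ with $o(x)$ not definable, choose a divisible $y_x\asymp x$. Let $D$ be spanned by $B$ and the $y_x$. Choose a small $\mathcal S_0\subseteq\mathcal S$ containing the definable levels of the elements of $E$, and over which all $H_{p,j}$ with $H\in\Lambda(M)$ are defined. This is possible by Remark 1.1, since quantifier elimination makes $\mathcal S$ stably embedded.

By Neumann's lemma, after moving $E$ over $D\mathcal S_0$ we have
$$\operatorname{acl}^{eq}(ED\mathcal S_0)\cap\operatorname{acl}^{eq}(MD\mathcal S_0)=\operatorname{acl}^{eq}(D\mathcal S_0).$$
Let $K=H_{p,j}$ with $H\in\Lambda(M)$, and let $x\in E\cap(M+K)$. The coset $x+K$ is algebraic over $D\mathcal S_0$. By Lemma 2.6, $x\in D+\widetilde K=B+\widetilde K$. With Lemma 1.3, this gives
$$E\cap(M+Q)\subseteq B+Q\tag{1}$$
for all $Q=\widetilde K$ in $\mathcal K(M)$.

*Step 3: convex groups.* Let $H\in\Lambda(M)$, $m\in M$ and $x\in E\setminus(B+\widehat H)$. By Lemma 2.2, the perturbations $\varepsilon$ of $E$ over $B$ with $x+\varepsilon(x)\in m+\widehat H$ form a proper, possibly empty, affine subspace. A $\mathbb Q$-vector space is not a finite union of such subspaces, and the complement of $\widehat H$ is type-definable. By compactness, some $\varepsilon$ avoids them all. Apply $\mathrm{id}+\varepsilon$. As $\varepsilon$ has divisible values, Step 2 is unaffected, and (1) now holds for every $Q\in\mathcal K(M)$.

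*Condition (L) over $M$.* Consider a level of an element of $C$ which is not in $\Lambda(A)$. By (L) over $B$, it lies in a $B$-gap which is a final or an initial segment of its $A$-gap. By Step 1, it is strictly above, or strictly below, all the levels from $\Lambda(M)$ in that $A$-gap. This is (L).

*Condition (S) over $M$.* We use the following observation.

> (∗) Let $\lambda$ be a level of an element of $E$, and let $H\in\Lambda(M)$. Suppose that $\lambda\subseteq H$ and that both lie in a $B$-gap $I$. Then there is $L\in\Lambda(B)$ above $I$, in the same $A$-gap, and no level of an element of $C$ lies in $[H,L]$.

Indeed, $I$ must be labelled "down", which gives $L$. A level of an element of $C$ lying in $[H,L]$ cannot be in $I$, by Step 1. It would thus lie between two levels from $\Lambda(B)$ in the same $A$-gap, contradicting (L).

Let $Q\in\mathcal K(M)$ and $c\in C\cap(M+Q)$. By (1), $c-b\in Q$ for some $b\in B$. Suppose $c\notin A+Q$.

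Assume first that $Q=\widehat H$. For any $L\in\Lambda(B)$ with $c-b\in\widehat L$, condition (S) over $B$ gives $a\in A$ with
$$H\subsetneq o(c-a)\subseteq L.\tag{2}$$
In particular $c\neq b$, and $[o(c-b),H]$ is disjoint from $\Lambda(B)$. So (∗) applies, and the level $L$ it provides contradicts (2).

Assume now that $Q=\widetilde K$. By Lemma 1.3, we may suppose $c-b\in K=H_{p,j}$ with $H\in\Lambda(M)$. By (S) over $B$, no group $L_{p,i}$ with $L\in\Lambda(B)$ satisfies $c-b\in L_{p,i}\subseteq K$. So $\lambda=s_p(c-b)$ is non-empty, and $[\lambda,H]$ is disjoint from $\Lambda(B)$. Let $L$ be given by (∗).

As $c-b\in L_p$, there is $a\in A$ with $c-a\in\widetilde{L_p}$. The level $\nu=s_p(c-a)$ contains $H$, because $c-a\notin Q$. Hence $\nu\supsetneq L$ by (∗), and $c-a\notin L_p$. By Lemma 1.3, $\nu$ is $B$-definable, so it is $A$-definable by (L). By Lemma 1.3 again, $L_p$ is $\operatorname{Aut}(G/A)$-invariant. But Lemma 2.3 gives $\tau\in\operatorname{Aut}(G/A)$ with $\tau\lambda\supsetneq L$, so that $\tau(c-b)\notin L_p$. This is a contradiction. ∎

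### 3.3 Invariance

**Lemma 3.3.** *Let $M$ be a model, $\sigma\in\operatorname{Aut}(M)$ and $C\leq V$. Suppose that for all $c\in C$ and $m\in M$:*

- *(i) $c-m$ and $c-\sigma m$ have the same sign.*
- *(ii) $c-m\in H_{p,j}$ if and only if $c-\sigma m\in(\sigma H)_{p,j}$, for all $H\in\Lambda(M)$, all $p$ and all $j\leq\omega$.*

*Then $\sigma$ fixes $\operatorname{tp}(C/M)$.*

*Proof.* By (i), $f(c-m)=c-\sigma m$ defines an automorphism of the ordered vector space $M+C$. Extend $\sigma$ to $G$. For $\alpha\in\mathcal S$, let $U(\alpha)=\{\beta\in\mathcal S(M):\alpha\subseteq\beta\}$. Set $g(\alpha)=\alpha$ if $U(\alpha)$ is $\sigma$-invariant, and $g(\alpha)=\sigma\alpha$ otherwise. The fibres of $U$ are convex and permuted by $\sigma$, so $g$ is an automorphism of the coloured chain $\mathcal S$. It agrees with $\sigma$ on $\mathcal S(M)$. We check the hypotheses of Fact 1.5 for $0\neq x\in M+C$.

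*The $\infty$-colour and $t_p$.* Suppose $x\asymp m$ for some $m\in M$. Then $fx\asymp\sigma m$, so $t_p(fx)=g(t_p(x))$. If $G/o(x)$ is discrete, we can choose $1_{o(x)}$ in $M$, so $f$ preserves the $\infty$-colour.

Otherwise, neither $x$ nor $fx$ is $\asymp$ to $x-fx\in M$. Hence $x-fx\ll x$, and it remains to see that $U(t_p(x))$ is invariant. Now $t_p(x)\subseteq\beta$ if and only if $x$ lies in the intersection of the $\alpha\in S_p$ strictly containing $\beta$. So it suffices to show that $x\in L\Leftrightarrow x\in\sigma L$ for every $M$-definable convex subgroup $L$. If this fails, then by symmetry we may assume $x\in\sigma L\setminus L$. Choose $m\in M$ in $L\setminus\sigma^{-1}L$. Then $m\ll x\ll\sigma^2m$, which contradicts $f^2x\asymp x$.

*The $p$-colour and $s_p$.* By (ii), $x\in R_p$ if and only if $fx\in R_p$. Suppose $x\notin R_p$, and let $H=s_p(x)$. If $H\in\Lambda(M)$, then (ii) shows that $s_p(fx)=\sigma H$ and that the $p$-colour is preserved, taking $1_H$ in $M$ when it exists.

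Otherwise, by symmetry, $s_p(fx)\notin\Lambda(M)$ as well. Both $H$ and $s_p(fx)$ then differ from $s_p(x-fx)$, so $x-fx\in H_p$. Thus $x$ and $fx$ have the same $p$-colour and $s_p(fx)=H$. Finally, $U(H)$ is invariant by (ii). ∎

**Proposition 3.4.** *Let $M\supseteq A$ be a model with $C\downarrow^g_AM$. Suppose $\sigma\in\operatorname{Aut}(M/A)$ fixes every coset $c+K$ with finite orbit over $A$, where $c\in C$ and $K$ is an $A$-definable basic group. Then $\sigma$ fixes $\operatorname{tp}(C/M)$.*

*Proof.* Let $H\in\Lambda(M)$. Either $\sigma H=H$, or these two levels lie in the same $A$-gap. So (L) gives:

> (†) A level of an element of $C$ compares in the same way with $H$ and with $\sigma H$.

We check (i) and (ii) of Lemma 3.3.

(i) If $o(c-a)\neq o(m-a)$ for some $a\in A$, then the sign of $c-m$ is that of the dominant term of $(c-a)-(m-a)$. By (†), it is also the sign of $c-\sigma m$.

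Otherwise, we may assume $m\notin A$, and each $H=o(m-a)=o(c-a)$ belongs to $\Lambda(A)$ by (L). Then $\sigma$ fixes a non-zero element of the Archimedean group $(M\cap\widehat H)/(M\cap H)$: the class of an element of $A$ or, by Lemma 1.2, that of $1_H$. So $\sigma$ acts trivially on this group. Thus $d=\sigma m-m$ satisfies $d\ll c-a$ for all $a\in A$. If $d\neq0$, condition (S) for $\widehat{o(d)}$ gives $d\ll c-m$. In all cases, the signs agree.

(ii) *Claim: if $K=H_{p,j}$ is $A$-definable, with $H\in\Lambda(M)$, and if $c\in C\cap(M+K)$, then $c+K$ has finite orbit over $A$.*

We use induction on the order of $c$ in the $p$-group $V/R_p$. The case $c\in R_p$ is trivial. By (S) and Lemma 1.3, $c\in a+K'$, where $a\in A$ and $K'\supseteq K$ is $A$-definable and close to $K$. By induction, $pc+(pK+R_p)$ has finite orbit. Multiplication by $p$ induces a map $K'/K\to V/(pK+R_p)$ whose kernel is the image of $\operatorname{soc}K'$, which is finite. The claim follows.

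Now let $c-m\in K=H_{p,j}$ with $H\in\Lambda(M)$. By (S), $c-a\in\widetilde K$ for some $a\in A$.

Suppose $c-a\in K$. Then $\sigma m-a\in\sigma K$. Also $c-a\in\sigma K$, because by (†) either $s_p(c-a)\subsetneq\sigma H$ or $s_p(c-a)=H=\sigma H$. So $c-\sigma m\in\sigma K$.

Suppose $c-a\notin K$. By Lemma 1.3, $s_p(c-a)$ is $M$-definable. It is therefore $A$-definable, and so is $K$. By the claim, $\sigma$ fixes $m+K$, so again $c-\sigma m\in\sigma K$.

The converse implication follows by considering $\sigma^{-1}$. ∎

*Proof of Theorem 2.* The implications (c)⇒(a)⇒(b) hold in any theory, and (b)⇒(d) is Proposition 3.1.

Assume (d), and choose a model $M\supseteq B$ which is saturated and strongly homogeneous enough over $A$. By Proposition 3.2, we may assume $C\downarrow^g_AM$. By Proposition 3.4, $\operatorname{tp}(C/M)$ is invariant over $\operatorname{acl}^{eq}(A)$, which gives (c).

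Under the additional condition, Proposition 3.4 applies to every $\sigma\in\operatorname{Aut}(M/A)$. Conversely, a coset with finite orbit over $A$ which belongs to an $A$-invariant type is fixed by $\operatorname{Aut}(G/A)$. ∎

### 3.4 Examples

*Regular groups.* The only definable convex subgroups are $0$ and $V$, and the only $p$-basic groups are $R_p$ and $V$. These are close exactly when $[G:pG]$ is finite. So (S) at $p$ is the congruence condition of [Hos24, Theorem 4.4.1], while (L) and the groups $\widehat H$ replace its condition on intervals.

*Finite spines.* Suppose $S_p=\{H^1\subsetneq\dots\subsetneq H^n\}$, and let $H^{n+1}=G$. Then (S) at $p$ says that $C\cap(B+H^i_p)\subseteq A+H^i_p$ for each $i$ such that, in $G$, the index $[H^{i+1}+pG:H^i+pG]$ is infinite.

*Dp-minimal groups.* Hossain suggested that Simon's one-variable criterion, applied to every element of $\operatorname{dcl}(AC)$, should describe the non-forking global types [Hos24, §4.5.4]. The equivalence of (a) and (b) confirms this.

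## 4. Extension bases

Let $A\subseteq G^{eq}$. Let $M$ be a model with $A\subseteq M^{eq}$, saturated and strongly homogeneous enough over $A$, and let $\mathcal L$ be its group of Lascar strong automorphisms over $A$. Let $C\leq V$. By compactness and Zorn's lemma, there is a minimal non-empty closed $\mathcal L$-invariant set $Z$ of extensions of $\operatorname{tp}(C/A)$ to $M$.

Fix $c\in C$ and a prime $p$. For $q\in Z$, let $T(q)$ be the set of cosets $m+H_{p,j}$, with $m\in M$ and $H\in\Lambda(M)$, which contain $c$ according to $q$. The next lemma plays the role of the generic types of balls in a valued field.

**Lemma 4.1.** *The set $T(q)$ is $\mathcal L$-invariant for some $q\in Z$.*

*Proof.* By compactness and Zorn's lemma, choose $q\in Z$ with $T(q)$ minimal. Suppose $T(q)$ is not invariant. Then there are cosets $X_i=m_i+K_i$, $i\in\mathbb Z$, whose parameters form an $A$-indiscernible sequence in $M$, with $X_0\in T(q)$ and $X_1\notin T(q)$. Applying elements of $\mathcal L$, we get $q_i\in Z$ with $X_i\in T(q_i)$ and $X_{i+1}\notin T(q_i)$.

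We show that, for one of the directions $i\to\pm\infty$, any coset $Y$ lying in infinitely many $T(q_i)$ in that direction strictly contains $X_0$. A cluster point $q_\infty\in Z$ in that direction then satisfies $T(q_\infty)\subsetneq T(q)$, a contradiction. Two of our cosets are nested or disjoint, so there are two cases.

Suppose $(X_i)$ is strictly decreasing. Let $Y\in T(q_i)\cap T(q_j)$ with $j<i<0$. Then $Y$ meets $X_i$ and is not contained in $X_{j+1}\supseteq X_i$. So $Y\supsetneq X_0$.

Suppose the $X_i$ are pairwise disjoint. A coset $Y\in T(q_i)\cap T(q_j)$, with $i\neq j$, contains both $X_i$ and $X_j$. If every $p$-basic group containing $m_1-m_2$ contains $m_0-m_1$, take $0<i<j$. By indiscernibility $m_0\in Y$, so $Y\supsetneq X_0$. If not, every $p$-basic group containing $m_0-m_1$ contains $m_1-m_2$, and we take $j<i<0$ instead. ∎

*Proof of Theorem 3.* The types in $Z$ sharing the invariant set $T(q)$ of Lemma 4.1 form a closed invariant set, which is $Z$ by minimality. Likewise, by compactness there is a greatest cut of $c$ over $M$ among those given by types in $Z$. It is invariant, hence common to all types in $Z$.

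This holds for all $c$ and $p$. By Lemma 3.3, every $q\in Z$ is $\mathcal L$-invariant, so it does not fork over $A$. Every imaginary is definable over a real tuple, so $A$ is an extension base.

Ordered Abelian groups are NIP [GS84], and in NIP theories forking equals dividing over extension bases [CK12, Theorem 1.2]. ∎

## 5. Valued fields

**Assumptions 5.1.** We take $\mathbb K$, $A$, $N$, $M$, $C$ as in Theorem 4. Let $R=\operatorname{rv}(NC)$, let $\mathcal O$ be the valuation ring, and let $\mathcal L$ be the group of Lascar strong automorphisms of $M$ over $A$.

We have $\operatorname{rv}(N)=\operatorname{rv}(A)$ and $|N|\leq2^{|A|}$. Also $A\preceq N$ as valued fields, by the Ax–Kochen–Ershov theorem or by model completeness of ACVF. This shows that any maximal immediate extension of $A$ does embed in $M$. For types over $M$, forking and dividing over $A$ coincide.

A family $(e_i)$ is *separated* over a field $F$ if its terms are non-zero and $|\sum\lambda_ie_i|=\max|\lambda_ie_i|$ for all $\lambda_i\in F$.

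**Fact 5.2.**

1. ([Bas91], [Kuh94]) Let $\tau$ be an isomorphism between subfields of $\mathbb K$, and let $g$ be a partial elementary map of $\mathrm{RV}$ with $\operatorname{rv}\circ\tau=g\circ\operatorname{rv}$. Then $\tau\cup g$ is elementary.
2. ([HHM08, Chapter 12]) If $c_1,\dots,c_r$ are linearly independent over the maximal field $N$, there are $e_i\in c_i+\sum_{j<i}Nc_j$ forming a separated family over $N$.
3. ([Kap52, Theorem 12]) Every $\mathcal O(N)$-submodule of $N^n$ is a direct sum of modules of rank one.
4. If a type over $M$ does not divide over $A$, its restriction to NIP formulas is $\mathcal L$-invariant. Indeed, for such a formula, $\varphi(x,m_0)\wedge\neg\varphi(x,m_1)$ divides when $m_0,m_1$ start an indiscernible sequence. This applies to quantifier-free formulas, as ACVF is NIP.

### 5.1 Two lemmas of linear algebra

The first lemma is the usual domination argument of [HHM08, Chapter 12].

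**Lemma 5.3.** *Under (R), any family in $NC$ which is separated over $N$ is separated over $M$.*

*Proof.* By (R), the elements of $\Gamma(NC)\cap\Gamma(M)$ are algebraic over $A$, so they lie in $\Gamma(A)$. The ideal over $k(M)$ of a tuple from $k(NC)$ is $\mathcal L$-invariant by Fact 5.2(4). Its field of definition thus lies in $\operatorname{acl}^{eq}(A)$, hence in $k(A)$. So $k(NC)$ and $k(M)$ are linearly disjoint over $k(A)$.

Suppose $|\sum m_ie_i|<\max|m_ie_i|$, and keep only the terms of maximal value. The ratios $|e_i/e_1|$ lie in $\Gamma(A)$, so after rescaling $|e_i|=|e_1|$ and $|m_i|=1$. The residues of the $e_i/e_1$ are then dependent over $k(M)$ and independent over $k(A)$, a contradiction. ∎

**Lemma 5.4.** *Let $b\in N^n$ and $m\in M^n$ satisfy $|m\cdot a|\leq|b\cdot a|$ for all $a\in A^n$. Then $m=\sum_{j=1}^n\lambda_j\sigma_j(b)$ for some $\lambda_j\in\mathcal O(M)$ and $\sigma_j\in\mathcal L$.*

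*Proof.* By Fact 5.2(1), $\operatorname{tp}(b/A)$ is implied by formulas $\operatorname{rv}(P(x))=\operatorname{rv}(a)$ over $A$, which are quantifier-free. As $A\preceq N$, this type is finitely satisfiable in $A$, so it is a Lascar strong type.

Any finite subset of $\mathbb K^n$ spans the same $\mathcal O$-module as at most $n$ of its elements. By compactness, it suffices to show that $m$ lies in the $\mathcal O(M)$-span of $\theta(A)$, for each quantifier-free formula $\theta\in\operatorname{tp}(b/A)$.

Let $W$ be the module spanned by $\theta$. By the above bound, it is an $A$-definable set in the theory of the valued field $A$. By Fact 5.2(3), there is a basis $e_1,\dots,e_n$ of $N^n$ such that $W(N)$ is stable under the coordinate projections. As $A\preceq N$, we can choose this basis in $A^n$; compare [RV26, Section 3].

Write $b=\sum\beta_ie_i$ and $m=\sum\mu_ie_i$. The coordinates are linear forms over $A$, so $|\mu_i|\leq|\beta_i|$. Choose $a_i\in A$ with $|a_i|=|\beta_i|$. Since $b\in W(N)$, we have $a_ie_i\in W(A)$. Finally, $m\in\sum\mathcal O(M)a_ie_i$. ∎

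### 5.2 Proof of Theorem 4

*Necessity.* Suppose $C\downarrow^f_AM$. Then $R\downarrow^d_NM$. By Fact 5.2(1), a sequence which is $\operatorname{rv}(A)$-indiscernible in $\mathrm{RV}$ is $N$-indiscernible in $\mathbb K$. This gives (R).

Let $\sigma\in\mathcal L$. By Fact 5.2(4), $\sigma$ extends to an automorphism of the valued field $M(C)$ fixing $C$. We show that $|\sigma(b)\cdot c|=|b\cdot c|$ for all $b\in N^n$ and $c\in C^n$.

Let $c_1,\dots,c_r$ be a maximal $N$-independent subfamily of $c$, and take $(e_i)$ as in Fact 5.2(2). By Lemma 5.3, $|e_i|$ is the least value taken on the $\sigma$-stable set $c_i+\sum_{j<i}Mc_j$, so $\sigma$ fixes it. If $b\cdot c\neq0$, then $|b\cdot c|\in\Gamma(A)|e_i|$ for some $i$, so $\sigma$ fixes $|b\cdot c|$ too.

Now if $|m\cdot x|\leq|b\cdot x|$ on $A^n$, Lemma 5.4 gives $|m\cdot c|\leq\max_j|\sigma_j(b)\cdot c|=|b\cdot c|$. This is (I).

*Sufficiency.* Assume (R) and (I). Let $B$ be a field with $N\subseteq B\subseteq M$ and $|B|\leq2^{|A|}$. Let $(B_i)_{i<\omega}$ be $A$-indiscernible with $B_0=B$, let $\sigma_i:B\to B_i$ be the induced maps, and let $F$ be the field generated by the $B_i$. We move this sequence over $B$ so that $CB_i\equiv CB$ for all $i$. This shows that $\operatorname{tp}(C/M)$ does not divide over $A$.

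*Step 1: placing the sequence.* For each $L\subseteq\Gamma(A)$, choose $\gamma_L\in\Gamma(\mathbb K)$ such that
$$L\leq\gamma_L,\qquad\text{and}\qquad\gamma_L<\delta\ \text{ for every }\delta\in\Gamma(F)\text{ with }\delta>L.$$
Let $\gamma=(\gamma_L)_L$. By Ramsey's theorem and compactness, we may assume that $(B_i)$ is indiscernible over $A\gamma$. Moving everything over $B$, we may assume that $\gamma$ lies in $\Gamma(M)$. By (R) and Fact 5.2(1), after a further move over $B\gamma$, we have
$$R\operatorname{rv}(B_i)\equiv R\operatorname{rv}(B)\quad\text{for all }i.\tag{3}$$

*Step 2: changing the copy of $N$.* We claim that for $b\in N^n$ and $c\in C^n$,
$$\operatorname{rv}(\sigma_i(b)\cdot c)=\operatorname{rv}(b\cdot c).\tag{4}$$
Let $d=\sigma_i(b)-b$. For $a\in A^n$, the map $\sigma_i$ fixes $\operatorname{rv}(b\cdot a)\in\operatorname{rv}(A)$. So $|d\cdot a|<|b\cdot a|$, unless both sides vanish.

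By Fact 5.2(2), write $d=\sum_jf_jb^j$, with $b^j\in N^n$ and $(f_j)$ a family in $F$ separated over $N$. Then $|f_j||b^j\cdot a|\leq|d\cdot a|$. Hence $|f_j|^{-1}$ is a strict upper bound of the set $L_j$ of non-zero ratios $|b^j\cdot a|/|b\cdot a|$. It follows that $|f_j|\gamma_{L_j}<1$.

The inequality $|b^j\cdot x|\leq\gamma_{L_j}|b\cdot x|$ holds on $A^n$, and $\gamma_{L_j}\in\Gamma(M)$. By (I), it holds at $c$. Thus $|d\cdot c|<|b\cdot c|$ unless both sides vanish, which proves (4).

*Step 3: conclusion.* By (4), $\sigma_i|_N\cup\mathrm{id}_C$ extends to a ring embedding of $N[C]$ which preserves leading terms. By Lemma 5.3, $B[C]=B\otimes_NN[C]$. So this embedding and $\sigma_i$ have a common extension $\tau:B[C]\to\mathbb K$.

By (3), there is an automorphism $g$ of $\mathrm{RV}$ fixing $R$ and agreeing with $\sigma_i$ on $\operatorname{rv}(B)$. Write $0\neq w\in B[C]$ as $\sum m_le_l$, with $m_l\in B$ and $(e_l)$ a family in $N[C]$ separated over $N$. By Lemma 5.3, the leading terms of this sum do not cancel. That fact, and the resulting value of $\operatorname{rv}(w)$, are first-order conditions in $\mathrm{RV}$ on the elements $\operatorname{rv}(m_l)\operatorname{rv}(e_l)$. Therefore $\operatorname{rv}(\tau w)=g(\operatorname{rv}w)$.

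By Fact 5.2(1), $\tau$ is elementary, so $CB_i\equiv CB$. ∎

### 5.3 Complements

*Remark 5.5.* Suppose $C$ is separated over $A$. Separated families remain separated over the immediate extension $N$. Hence (I) holds automatically and $R=\operatorname{rv}(C)$, which recovers the reduction to $\mathrm{RV}$ in the separated case.

For general $C$, if $A$ is a model, then [Hos24, Corollary 5.6.7] splits (R) into a condition on the residue field and a condition on the value group. The latter is decided by Theorem 2.

Let $\Sigma$ be the following partial type over $\Gamma(M)$, in variables enumerating $R$. It contains the inequality $|b'\cdot c|\leq\gamma|b\cdot c|$, for all $c\in C^n$, whenever $b,b'\in N^n$ and $\gamma\in\Gamma(M)$ satisfy $|b'\cdot x|\leq\gamma|b\cdot x|$ on $A^n$.

**Corollary 5.6.** *Let $B$ be any field with $N\subseteq B\subseteq M$. Then $C\downarrow^f_AB$ if and only if $\operatorname{tp}(R/\operatorname{rv}(B))\cup\Sigma$ does not fork over $\operatorname{rv}(A)$ in $\mathrm{RV}$.*

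*Proof.* If $C\downarrow^f_AB$, apply Theorem 4 to a non-forking extension over $M$.

Conversely, take a non-forking completion of the partial type over $\operatorname{rv}(M)$. By Fact 5.2(1), it is realized by $\operatorname{rv}(NC^*)$ for some $C^*\equiv_BC$. The proof of sufficiency used only the instances of (I) listed in $\Sigma$, so $C^*\downarrow^f_AM$. ∎
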